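\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Xt}{\tilde{X}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem*{mainthm}{Main Theorem}

\begin{document}

\title{A short construction of sub-actions for geodesic flows on locally CAT($-1$) spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Constantine, Shrestha and Wu that every H\"older observable for the geodesic flow of a compact, locally CAT($-1$) space has a H\"older sub-action which is regular along the flow. The sub-action is given by one infimum followed by one convolution, and it has the same H\"older exponent as the observable. The proof starts from the CAT($-1$) inequality and needs no Poincar\'e sections, symbolic coding or shadowing lemma.
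\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

By a theorem of Liv\v{s}ic \cite{livsic}, the H\"older functions with zero integral around every closed orbit of a transitive Anosov flow are flow derivatives of H\"older functions. The one-sided version of this statement replaces the equation by an inequality. If $m$ is the least average of $A$ with respect to an invariant probability measure, one asks for a function $V$, called a \emph{sub-action}, whose flow derivative is at most $A-m$.

For Anosov flows, H\"older sub-actions were found by Lopes and Thieullen \cite{LT} and, in integrated form, by Pollicott and Sharp \cite{PS}. Constantine, Shrestha and Wu \cite{CSW} carried the method of \cite{LT} over to compact, locally CAT($-1$) spaces, and deduced volume rigidity for surface amalgams. Theirs is the only proof we know of in this setting. It takes the Markov sections of \cite{CLT}, refines them by means of the doubling property of the boundary at infinity, solves a discrete problem on a space of pseudo-orbits, and spreads the solution over overlapping flow boxes by induction.

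A second line of work produces sub-actions with no loss in the H\"older exponent. It includes the results of Bousch \cite{bousch} and Su, Thieullen and Yu \cite{STY} in discrete time, of Huang, Lian, Ma, Xu and Zhang \cite{HLMXZ} for a large-time map of an Axiom A flow, and of Su and Thieullen \cite{ST} for hyperbolic $C^1$ flows. In the weak KAM approach of \cite{STY,ST}, one minimizes over arbitrary pseudo-orbits, charging a penalty for each deviation from the dynamics. The hard step is to bound this penalized action from below, which is done with a quantitative shadowing lemma.

\subsection{Statement of results}\label{subsec:results}

We show that one penalized jump is enough. As in \cite[\S 2.1]{CSW}, the space $X$ is compact, and $GX$ is its space of geodesics (see \S\ref{subsec:flow}). As in \cite[\S 4]{CSW}, the \emph{minimal average} of a continuous function $A:GX\to\R$ is
\[
m(A)=\inf\Big\{\int A\,d\mu \;:\; \mu \text{ is a flow-invariant Borel probability measure}\Big\}.
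\]

\begin{mainthm}
Let $X$ be a compact, locally CAT($-1$) space with geodesic flow $\{g_t\}$, and let $A:GX\to\R$ be $\alpha$-H\"older, $0<\alpha\le 1$. There are $\alpha$-H\"older functions $V:GX\to\R$ and $H:GX\to\R_{\ge0}$, with $V$ continuously differentiable along the flow and $H$ infinitely differentiable along the flow, such that
\begin{equation}\label{eq:main}
A(\gamma)=m(A)+\frac{d}{dt}\Big|_{t=0}V(g_t\gamma)+H(\gamma)\qquad\text{for all }\gamma\in GX.
\end{equation}
Consequently, for all $\gamma\in GX$ and $T>0$,
\begin{equation}\label{eq:integrated}
\int_0^T A(g_t\gamma)\,dt\ \ge\ V(g_T\gamma)-V(\gamma)+m(A)\,T.
\end{equation}
If $A$ is $C^k$ along the flow, $0\le k\le\infty$, then $V$ is $C^{k+1}$ along the flow.
\end{mainthm}

This is the Main Theorem of \cite{CSW}, with the additional conclusion that $V$ and $H$ keep the exponent $\alpha$.

\begin{remark}
In \cite{CSW}, the function $V$ is called smooth in the flow direction. What is shown in \S5 of that paper is that $V$ is differentiable along orbits with derivative $A-m(A)-H$, as it is here. The order of differentiability in our statement cannot be improved. For instance, if $X$ is a circle and $A(\gamma)$ depends only on $\gamma(0)$, then both orbits have average $m(A)$. This forces equality in \eqref{eq:integrated}, so every sub-action has flow derivative $A-m(A)$.
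\end{remark}

The proof rests on the function
\begin{equation}\label{eq:Uintro}
U(\gamma)=\inf_{\eta\in GX,\ s\ge0}\Big\{\int_{-s}^0\big(A-m(A)\big)(g_u\eta)\,du+L\,d_G(\gamma,\eta)^\alpha\Big\},
\end{equation}
where $L$ is a large constant and $d_G$ is the metric on $GX$. Once $U$ is finite, it is automatically $\alpha$-H\"older. To compare $U(g_\tau\gamma)$ with $U(\gamma)$, we splice the past of a competitor $\eta$ to the future of $\gamma$ and flow for a fixed time $\tau$. The jump shrinks by half, and the saving in the penalty pays for the error made in splicing. So $U$ is a sub-action for the map $g_\tau$. A convolution along orbits then gives $V$ and $H$.

Several of the ingredients are borrowed. The infimum of backward ergodic sums is the classical sub-action for expanding maps (see \cite{CoLT}), and the envelope in \eqref{eq:Uintro} is McShane's \cite{mcshane}. Penalized jumps appear in \cite{bousch,STY,ST}, and a large-time map is used in \cite{HLMXZ}. Averaging along orbits is a standard device, and the proof in \cite{ST} also ends with a regularization. Bochi and Garibaldi \cite{BG} follow a related plan for linear cocycles over hyperbolic homeomorphisms: they first bound the growth of the cocycle, and then take a supremum over local unstable sets, weighted by a cutoff. What we have not seen elsewhere is that the single envelope \eqref{eq:Uintro} already satisfies the sub-action inequality.

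\subsection{An outline of the paper}\label{subsec:outline}

Section \ref{sec:prelim} fixes notation and records two elementary facts about CAT($-1$) spaces. In Section \ref{sec:splice} we use them to splice two nearby geodesics; curvature plays no role after this point.

Section \ref{sec:discrete} shows that \eqref{eq:Uintro} is a sub-action for $g_\tau$, and Section \ref{sec:proof} derives the Main Theorem. Apart from textbook facts, everything we use is proved below.

\section{Preliminaries}\label{sec:prelim}

\subsection{The space of geodesics}\label{subsec:flow}

Write $X=\Xt/\Gamma$, where $(\Xt,d)$ is CAT($-1$) and the action of $\Gamma$ is isometric, free, properly discontinuous and cocompact. The space $\Xt$ is complete and locally compact, hence proper \cite[I.3.7]{BH}.

\begin{definition}
Let $G\Xt$ be the set of isometric embeddings $\gamma:\R\to\Xt$, with the flow $(g_t\gamma)(s)=\gamma(s+t)$ and the metric
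\[
d_G(\gamma,\eta)=\int_\R d(\gamma(s),\eta(s))\,e^{-2|s|}\,ds.
\]
The flow descends to $GX=G\Xt/\Gamma$. The distance between two points of $GX$, also written $d_G$, is the least distance between their lifts.
\end{definition}

These are the metrics used in \cite{CSW}. By the Arzel\`a--Ascoli theorem, $GX$ is compact. We assume that it is nonempty.

\begin{lemma}\label{lem:metric}
For $\gamma,\eta\in G\Xt$ and $t\in\R$,
\[
d(\gamma(t),\eta(t))\le d_G(g_t\gamma,g_t\eta)\le e^{2|t|}d_G(\gamma,\eta).
\]
The second inequality also holds in $GX$.
\end{lemma}

\begin{proof}
We have
\begin{equation}\label{eq:shifted}
d_G(g_t\gamma,g_t\eta)=\int_\R d(\gamma(s),\eta(s))\,e^{-2|s-t|}\,ds.
\end{equation}
The weight is a probability density with mean $t$, and $s\mapsto d(\gamma(s),\eta(s))$ is convex \cite[II.2.2]{BH}. So the first inequality is Jensen's. The second follows from $e^{-2|s-t|}\le e^{2|t|}e^{-2|s|}$, and it passes to $GX$ on taking closest lifts.
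\end{proof}

\subsection{Divergence from a segment}\label{subsec:divergence}

Negative curvature enters through the following standard comparison.

\begin{lemma}\label{lem:divergence}
Let $Z\subset\Xt$ be a compact geodesic segment, and let $c$ be a geodesic ray with $c(0)\in Z$. Then $t\mapsto e^{-t}\sinh d(c(t),Z)$ is nondecreasing on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $s<t$; we may assume $c(s)\notin Z$. Let $q$ be the point of $Z$ nearest to $c(t)$. Take a comparison triangle in $\mathbb H^2$ for $c(0),c(t),q$, with sides $\bar c$ and $\bar Z$ corresponding to $c|_{[0,t]}$ and $[c(0),q]\subset Z$. Let $\bar p$ be the point of $\bar Z$ nearest to $\bar c(s)$. The CAT($-1$) inequality gives $0<d(c(s),Z)\le d(\bar c(s),\bar p)$.

Let $\ell$ be the line through $\bar p$ perpendicular to $[\bar p,\bar c(s)]$. Then $\bar Z$ lies in the closed half-plane bounded by $\ell$ that does not contain $\bar c(s)$. Hence $\bar c$ meets $\ell$ at some time $u\in[0,s)$, at an angle $\theta$, and the segment $[\bar c(t),\bar q]$ also meets $\ell$. By the sine rule for right triangles,
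\begin{align*}
\sinh d(c(s),Z)&\le\sinh d(\bar c(s),\ell)=\sin\theta\,\sinh(s-u),\\
\sinh d(c(t),Z)&\ge\sinh d(\bar c(t),\ell)=\sin\theta\,\sinh(t-u).
\end{align*}
Since $v\mapsto e^{-v}\sinh(v-u)$ is increasing, the lemma follows.
\end{proof}

\section{Splicing two geodesics}\label{sec:splice}

The geodesic flow is known to have a local product structure \cite{CLT}, with a H\"older continuous bracket \cite{DT}. We need no continuity of the bracket, but we do need an error that is \emph{linear} in the distance between the two geodesics. Such a bound is used for smooth flows in \cite{HLMXZ} and is an axiom in \cite{BG}. Here we prove it directly. For the rest of the paper, put
\[
\delta=\tfrac1{80},\qquad C=225,\qquad \tau=7,\qquad\text{so that } Ce^{-\tau}\le\tfrac12 .
\]

\begin{proposition}\label{prop:splice}
Let $\gamma,\eta\in GX$ with $\epsilon:=d_G(\gamma,\eta)\le\delta$. There are $\zeta\in GX$ and $r\in\R$ with $|r|\le C\epsilon$ such that, for all $t\ge0$,
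\[
d_G(g_t\zeta,g_t\gamma)\le C\epsilon e^{-t}
\qquad\text{and}\qquad
d_G(g_{r-t}\zeta,g_{-t}\eta)\le C\epsilon e^{-t}.
\]
\end{proposition}

\begin{proof}
We work in $G\Xt$, with lifts at distance $\epsilon$. Put $a=8\epsilon\le\frac1{10}$. By Lemma \ref{lem:metric}, $d(\gamma(t),\eta(t))\le a$ for $|t|\le1$. For $n\ge2$, let
\[
Z=[\eta(-n),\gamma(n)],\qquad h(t)=d(\gamma(t),Z),\qquad f(t)=d(\eta(t),Z).
\]
By Lemma \ref{lem:divergence}, $e^{t}\sinh h(t)$ is nonincreasing and $e^{-t}\sinh f(t)$ is nondecreasing on $[-n,n]$. In particular $f(0)\le f(1)$, so
\[
h(0)\le f(0)+a\le f(1)+a\le h(1)+2a.
\]
Since $\sinh(x+y)\le e^y\sinh x+\sinh y$ for $x,y\ge0$, this gives
\[
\sinh h(0)\le e^{2a}\sinh h(1)+\sinh 2a\le e^{2a-1}\sinh h(0)+\sinh 2a.
\]
As $e^{2a-1}<\frac12$, we get $\sinh h(0)\le2\sinh2a\le5a$. The same argument with the times $0$ and $-1$ gives $\sinh f(0)\le 5a$. By monotonicity,
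\begin{equation}\label{eq:hf}
h(t)\le5ae^{-t}\quad\text{and}\quad f(-t)\le5ae^{-t}\qquad(0\le t\le n).
\end{equation}

Next we parametrize $Z$. Its length is at most $2n+a$. It is at least $2n-11a$, because some point of $Z$ is within $5a$ of $\gamma(0)$, and so within $6a$ of $\eta(0)$. Thus $Z$ is the image of a unit-speed geodesic $\zeta_n:[r_n-n,n]\to\Xt$ from $\eta(-n)$ to $\gamma(n)$, where $|r_n|\le11a$.

For $0\le t\le n$, both $\zeta_n(t)$ and $\gamma(t)$ are at distance $n-t$ from the endpoint $\gamma(n)$ of $Z$. The point of $Z$ nearest to $\gamma(t)$ is therefore within $h(t)$ of $\zeta_n(t)$, and $d(\zeta_n(t),\gamma(t))\le2h(t)$. Likewise $d(\zeta_n(r_n-t),\eta(-t))\le2f(-t)$. By Arzel\`a--Ascoli, along a subsequence $r_n\to r$ and $\zeta_n\to\zeta\in G\Xt$ locally uniformly. Then $|r|\le11a\le C\epsilon$, and \eqref{eq:hf} gives
\begin{equation}\label{eq:pointwise}
d(\zeta(s),\gamma(s))\le10ae^{-s},\qquad d(\zeta(r-s),\eta(-s))\le10ae^{-s}\qquad(s\ge0).
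\end{equation}

It remains to integrate. For $s\le0$,
\begin{align*}
d(\zeta(s),\gamma(s))&\le|r|+d(\zeta(r+s),\eta(s))+d(\eta(s),\gamma(s))\\
&\le21ae^{-s}+d(\eta(s),\gamma(s)).
\end{align*}
Inserting this and \eqref{eq:pointwise} into \eqref{eq:shifted}, we find for $t\ge0$ that
\[
d_G(g_t\zeta,g_t\gamma)\le21a\int_\R e^{-s}e^{-2|s-t|}\,ds+\epsilon e^{-2t}
=28ae^{-t}+\epsilon e^{-2t}\le C\epsilon e^{-t}.
\]
Replacing $\gamma(s),\eta(s),\zeta(s)$ by $\eta(-s),\gamma(-s),\zeta(r-s)$ preserves $\epsilon$ and \eqref{eq:pointwise}, so the same computation proves the second estimate. Both estimates descend to $GX$.
\end{proof}

\section{A sub-action for the time-\texorpdfstring{$\tau$}{tau} map}\label{sec:discrete}

Let $|A|_\alpha$ be the $\alpha$-H\"older constant of $A$, and let $B=A-m(A)$. We assume $\|B\|_\infty>0$, since otherwise the Main Theorem holds with $V=H=0$. For $t\in\R$ and $s\ge0$, write
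\[
S_t(\gamma)=\int_0^tB(g_u\gamma)\,du,\qquad
P_s(\gamma)=\int_{-s}^0B(g_u\gamma)\,du=S_s(g_{-s}\gamma).
\]
In this section we prove the following.

\begin{proposition}\label{prop:U}
There is an $\alpha$-H\"older function $U:GX\to\R$ such that
\[
U(g_\tau\gamma)\le U(\gamma)+S_\tau(\gamma)\qquad\text{for all }\gamma\in GX.
\]
\end{proposition}

We need two lemmas. The first moves a jump forward in time, and the second will make \eqref{eq:Uintro} finite.

\begin{lemma}\label{lem:jump}
There is a constant $M>0$ with the following property. If $d_G(\gamma,\eta)\le\delta$ and $t\ge\tau$, then there is $\eta'\in GX$ such that
\begin{itemize}
\item[(i)] $d_G(g_t\gamma,\eta')\le\frac12d_G(\gamma,\eta)$;
\item[(ii)] $P_{s+t}(\eta')\le P_s(\eta)+S_t(\gamma)+M\,d_G(\gamma,\eta)^\alpha$ for all $s\ge0$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:bounded}
There is a constant $K>0$ such that $S_t(\gamma)\ge-K$ for all $\gamma\in GX$ and $t\ge0$.
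\end{lemma}

We deduce the proposition first.

\begin{proof}[Proof of Proposition \ref{prop:U}]
Let $L=\max\{K\delta^{-\alpha},\,M/(1-2^{-\alpha})\}$ and
\[
U(\gamma)=\inf\{P_s(\eta)+L\,d_G(\gamma,\eta)^\alpha\;:\;\eta\in GX,\ s\ge0\}.
\]
Lemma \ref{lem:bounded} gives $U\ge-K$. Since $d_G^\alpha$ satisfies the triangle inequality, each expression in the infimum is $\alpha$-H\"older in $\gamma$ with constant $L$. Hence so is $U$.

The pair $(\eta,s)=(\gamma,0)$ has value $0$, while a pair with $d_G(\gamma,\eta)>\delta$ has value at least $-K+L\delta^\alpha\ge0$. So the infimum may be restricted to pairs with $d_G(\gamma,\eta)\le\delta$. For such a pair, take $\eta'$ from Lemma \ref{lem:jump} with $t=\tau$. Then
\begin{align*}
U(g_\tau\gamma)&\le P_{s+\tau}(\eta')+L\,d_G(g_\tau\gamma,\eta')^\alpha\\
&\le P_s(\eta)+S_\tau(\gamma)+(M+2^{-\alpha}L)\,d_G(\gamma,\eta)^\alpha\\
&\le P_s(\eta)+L\,d_G(\gamma,\eta)^\alpha+S_\tau(\gamma).
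\end{align*}
Taking the infimum over these pairs finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:jump}]
Take $\epsilon,\zeta,r$ as in Proposition \ref{prop:splice}, and let $\eta'=g_t\zeta$. Then (i) holds because $Ce^{-t}\le\frac12$. For (ii), note that $P_{s+t}(\eta')=P_s(\zeta)+S_t(\zeta)$. By Proposition \ref{prop:splice}, each of $|S_t(\zeta)-S_t(\gamma)|$ and $|P_s(g_r\zeta)-P_s(\eta)|$ is at most
\[
|A|_\alpha\int_0^\infty(C\epsilon e^{-u})^\alpha\,du\le\frac{C|A|_\alpha}{\alpha}\,\epsilon^\alpha .
\]
Shifting the interval of integration by $r$ gives
\[
|P_s(\zeta)-P_s(g_r\zeta)|\le2|r|\,\|B\|_\infty\le2C\|B\|_\infty\,\epsilon^\alpha .
\]
So (ii) holds with $M=2C(|A|_\alpha/\alpha+\|B\|_\infty)$.
\end{proof}

Lemma \ref{lem:bounded} is proved by a familiar pigeonhole argument, in which Lemma \ref{lem:jump} can take the place of the closing lemma.

\begin{proof}[Proof of Lemma \ref{lem:bounded}]
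Cover $GX$ by $N$ sets of diameter at most $\delta/2$. Put $R=M+\tau\|B\|_\infty$ and $K=NR$. Suppose that $S_T(\xi)<-K$ for some $\xi\in GX$ and $T>0$. For $0\le k\le N$, let $t_k$ be the first time $t\ge0$ at which $S_t(\xi)=-kR$, so that $t_0<\dots<t_N$. For some $i<j$, the points $g_{t_i}\xi$ and $g_{t_j}\xi$ lie in the same set of the cover. With $\gamma=g_{t_i}\xi$ and $t=t_j-t_i$, we have
\[
d_G(\gamma,g_t\gamma)\le\delta/2\qquad\text{and}\qquad S_t(\gamma)\le-R.
\]
The second inequality forces $t\ge R/\|B\|_\infty\ge\tau$.

Let $\eta_0=\gamma$. Given $\eta_n$ within $\delta$ of $\gamma$, let $\eta_{n+1}$ be the geodesic that Lemma \ref{lem:jump} assigns to $\gamma,\eta_n,t$. By (i) it is within $\delta/2$ of $g_t\gamma$, hence within $\delta$ of $\gamma$, and the construction continues. By (ii) and induction,
\[
P_{nt}(\eta_n)\le n(M-R).
\]
Let $\mu_n$ be the image of normalized Lebesgue measure on $[-nt,0]$ under $u\mapsto g_u\eta_n$. Any weak-$*$ limit point $\mu$ of $(\mu_n)$ is an invariant probability measure with $\int B\,d\mu\le(M-R)/t<0$. This contradicts the definition of $m(A)$.
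\end{proof}

\section{Proof of the Main Theorem}\label{sec:proof}

To pass from $g_\tau$ to the flow, we convolve with a kernel that converts differentiation into a difference of step $\tau$. Fix a compactly supported $C^\infty$ function $\rho\ge0$ on $\R$ with $\int\rho=1/\tau$, and let $\kappa(t)=\int_{t-\tau}^t\rho(u)\,du$. Then $\kappa$ is $C^\infty$ with compact support, and
\[
\int_\R\kappa(t)\,dt=1,\qquad\kappa'(t)=\rho(t)-\rho(t-\tau).
\]

\begin{proof}[Proof of the Main Theorem]
With $U$ from Proposition \ref{prop:U}, put
\[
E=S_\tau+U-U\circ g_\tau\ge0,\qquad F_\gamma(t)=S_t(\gamma)-U(g_t\gamma).
\]
The identity $S_{s+t}(\gamma)=S_s(\gamma)+S_t(g_s\gamma)$ gives
\begin{equation}\label{eq:F}
F_{g_s\gamma}(t)=F_\gamma(s+t)-S_s(\gamma),\qquad F_\gamma(t+\tau)-F_\gamma(t)=E(g_t\gamma).
\end{equation}
Define
\[
V(\gamma)=-\int_\R\kappa(t)F_\gamma(t)\,dt,\qquad H(\gamma)=\int_\R\rho(t)E(g_t\gamma)\,dt\ \ge\ 0.
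\]
By Lemma \ref{lem:metric}, the maps $g_t$ are uniformly Lipschitz for $t$ in a bounded interval. So $F_\gamma(t)$ and $E(g_t\gamma)$ are $\alpha$-H\"older in $\gamma$, uniformly for such $t$, and therefore $V$ and $H$ are $\alpha$-H\"older.

By the first identity in \eqref{eq:F} and a change of variable,
\begin{align*}
V(g_s\gamma)&=S_s(\gamma)-\int_\R\kappa(t-s)F_\gamma(t)\,dt,\\
H(g_s\gamma)&=\int_\R\rho(t-s)E(g_t\gamma)\,dt.
\end{align*}
Both integrals are $C^\infty$ in $s$, and $S_s(\gamma)$ is a primitive of $B(g_s\gamma)$. Thus, along the flow, $H$ is $C^\infty$, and $V$ is $C^{k+1}$ whenever $A$ is $C^k$. In particular $V$ is always $C^1$ along the flow. Differentiating at $s=0$ and using the second identity in \eqref{eq:F},
\begin{align*}
\frac{d}{ds}\Big|_{s=0}V(g_s\gamma)
&=B(\gamma)+\int_\R\big(\rho(t)-\rho(t-\tau)\big)F_\gamma(t)\,dt\\
&=B(\gamma)-\int_\R\rho(t)\big(F_\gamma(t+\tau)-F_\gamma(t)\big)\,dt\\
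&=A(\gamma)-m(A)-H(\gamma).
\end{align*}
This is \eqref{eq:main}. Since $H\ge0$, integrating it along an orbit gives \eqref{eq:integrated}.
\end{proof}

\end{document}
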